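\documentclass{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}

\title{Efficient coverings by curves in the plane via a sawtooth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies showed that a measurable set in the plane can be covered by lines without adding any area. Chang, McDonald, and Taylor proved the same for translates of the graph of a $C^1$ function on $[0,1]$ whose derivative is strictly monotone. We give a short, self-contained proof of their theorem. One explicit function replaces the iterated Venetian blinds, and the Baire category theorem on the real line replaces the limiting construction. The argument also shows that the excess can be confined to a single null set, independent of the set being covered.
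\end{abstract}

\maketitle

\section{Introduction}

In 1952, Davies \cite{Davies52} discovered that covering a set by lines need not cost any area.
\begin{quote}
\textit{Every plane set of finite Lebesgue measure is contained in a union of lines having the same measure.}
\end{quote}
This \emph{efficient covering} theorem grew out of Nikodym's work \cite{Nik27} on linearly accessible sets. Its dual form says that the orthogonal projections of a plane set can be prescribed up to null sets. Falconer \cite{Fal86} extended the dual form to higher dimensions, and Cs\"ornyei \cite{C01} extended the covering form to $\sigma$-finite Borel measures.

Our subject is the following nonlinear counterpart, due to Chang, McDonald, and Taylor \cite[Theorem 1.1]{CMT}. We write $|\cdot|$ for Lebesgue measure on the line or in the plane.

\begin{thm}[Efficient covering by curves]\label{thm:main}
Let $\Gamma$ be the graph of a $C^1$ function $f:[0,1]\to\R$ whose derivative is strictly monotone. For every measurable $W\subset\R^2$ there is a set $E\subset\R^2$ such that
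\begin{enumerate}[label=(\alph*)]
\item $E+\Gamma\supset W$,
\item $|(E+\Gamma)\setminus W|=0$.
\end{enumerate}
\end{thm}

The proof in \cite{CMT} adapts Falconer's method. It approximates an arc by a polygon, applies an iterated Venetian blind construction to each side, produces a topological base of sets that can be covered with small error, and passes to the limit through nested systems of disks. Chang, Fraser, McDonald, Meyer, and Taylor \cite{CFMMT} recently treated much more general families of curves, again with iterated Venetian blinds.

The purpose of this paper is to prove Theorem \ref{thm:main} without any recursive construction. We obtain it from a stronger statement in which $W$ does not appear.

\begin{thm}[Nikodym set for translates]\label{thm:nikodym}
Let $\Gamma$ be as in Theorem \ref{thm:main}. There is a $G_\delta$ set $N\subset\R^2$ with $|N|=0$ such that, for every $p\in\R^2$, some $x\in\R^2$ satisfies
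\[
p\in x+\Gamma\subset N\cup\{p\}.
\]
\end{thm}

Related curved Nikodym sets are constructed in \cite[Section 6]{CC}, where a subset of length zero is removed from each curve, and in \cite{CCGSYZ}, which relies on \cite{CFMMT}. Our contribution is the short proof.

\begin{rmk}[Prescribed projections]
Let $\Phi_\alpha(x)=x_2+f(\alpha-x_1)$ for $x\in[\alpha-1,\alpha]\times\R$. The vertical slice of $E+\Gamma$ over $\alpha$ is $\Phi_\alpha(E)$, the image of the part of $E$ in this strip. If $W_\alpha$ denotes the slice of $W$, then Theorem \ref{thm:main} and Fubini's theorem give $\Phi_\alpha(E)\supset W_\alpha$ for every $\alpha$ and $|\Phi_\alpha(E)\setminus W_\alpha|=0$ for almost every $\alpha$. This is the prescribed projection theorem of \cite{CMT}.
\end{rmk}

\begin{rmk}[Sources of the ideas]
Several of our ingredients have appeared before. Written in binary digits, our function $\psi$ is essentially Keich's formula for a Perron tree \cite{Keich}. Bishop \cite{Bishop} builds a Besicovitch set from a sawtooth series, and the proof of Lemma \ref{lem:small} follows his way of estimating a slice at one well-chosen scale. Earlier, Sawyer \cite{Sawyer} used a single universal function to pack translates of curves into a null set. The contrast between the two sides of a Perron tree, which Lemmas \ref{lem:cover} and \ref{lem:small} express, is familiar from \cite{Fef}. Baire category in spaces of compact sets gives Besicovitch sets in \cite{Korner} and Nikodym sets in \cite{CCHK}. The idea of finding a dense, or residual, set of lines through each point goes back to \cite{Davies52,C01}.
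\end{rmk}

\subsection{Notation and elementary observations}

After a reflection in the horizontal axis, we may assume that $f'$ is strictly increasing. Extend $f'$ to a continuous, strictly increasing function on $\R$, and extend $f$ by integration. The symbol $\Gamma$ still denotes the original arc over $[0,1]$.

For $p=(p_1,p_2)\in\R^2$, $u\in\R$, and $A\subset\R$, put
\[
\Gamma_A(p,u)=\bigl\{\bigl(\alpha,\ p_2+f(\alpha-u)-f(p_1-u)\bigr):\alpha\in A\bigr\}.
\]
Thus $\Gamma_\R(p,u)$ is the unique translate of the extended graph that has horizontal shift $u$ and passes through $p$, and $\Gamma_A(p,u)$ is its part over $A$. By uniqueness,
\begin{equation}\label{eq:same}
p\in\Gamma_\R(q,u)\quad\Longrightarrow\quad\Gamma_A(p,u)=\Gamma_A(q,u).
\end{equation}

A \emph{rectangle} is a product of two compact intervals. A \emph{dyadic interval} of length $2^{-k}$ is an interval $[i2^{-k},(i+1)2^{-k})$ with $i\in\Z$. We write $\langle t\rangle=t-\lfloor t\rfloor$ for the fractional part of $t$.

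\subsection{Outline of the proof strategy}

We use a bounded function $\psi$ with two features: all of its jumps are downward, and at scale $2^{-k}$ it resembles a linear function of slope $k$. To see why these help, take a small $\eta>0$ and draw through each point $(0,t)$ the line of slope $-\eta\psi(t)$. Its height over $\alpha$ is
\[
t-\alpha\eta\psi(t).
\]
If $\alpha<0$, this function of $t$ runs from $-\infty$ to $\infty$ and never jumps upward, so it omits no value. Hence the lines cover the left half-plane. If $\alpha>0$, the two terms nearly cancel at the scale $2^{-k}$ with $k\approx1/(\alpha\eta)$. Hence the lines occupy little area in any given bounded part of the right half-plane.

Section \ref{sec:saw} proves these two facts with a nonlinear function of $\eta\psi(t)$ in place of $-\alpha\eta\psi(t)$. Section \ref{sec:key} applies them to curves whose horizontal shifts lie in an arbitrary short interval. Because that interval is arbitrary, the good shifts for each point are dense. Section \ref{sec:proof} then uses Baire's theorem to meet countably many requirements, on both sides of the point, with one shift.

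\section{The sawtooth construction}\label{sec:saw}

Define $\psi:\R\to[0,1]$ by
\[
\psi(t)=\sum_{j=1}^\infty 2^{-j}\langle 2^jt\rangle .
\]
The series converges uniformly, and each term is right-continuous and lower semicontinuous. Therefore $\psi$ is also right-continuous and lower semicontinuous. If $k\geq1$ and $t,t'$ lie in the same dyadic interval of length $2^{-k}$, then
\begin{equation}\label{eq:slope}
|\psi(t)-\psi(t')-k(t-t')|\leq 2^{-k}.
\end{equation}
Indeed, each of the first $k$ terms contributes exactly $t-t'$ to $\psi(t)-\psi(t')$, and the others contribute at most $\sum_{j>k}2^{-j}=2^{-k}$ in absolute value.

Given $g\in C^1([0,1])$ and $0<\eta\leq1$, define $h_\eta:\R\to\R$ by
\[
h_\eta(t)=t+g(\eta\psi(t)).
\]

\begin{lem}[Covering property]\label{lem:cover}
If $g$ is increasing, then $h_\eta(\R)=\R$.
\end{lem}

\begin{proof}
Since $g$ is continuous and increasing, $h_\eta$ is right-continuous and lower semicontinuous. Also, $h_\eta(t)-t$ is bounded. For any $y\in\R$, the set $\{t:h_\eta(t)\leq y\}$ is therefore closed, nonempty, and bounded above. Let $t_0$ be its largest element. Then $h_\eta(t)>y$ for all $t>t_0$, so $h_\eta(t_0)\geq y$ by right-continuity. Hence $h_\eta(t_0)=y$.
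\end{proof}

\begin{lem}[Small images]\label{lem:small}
If $g'(0)<0$ and $R$ is a positive integer, then
\[
\bigl|\,\overline{h_\eta([-R,R))}\,\bigr|\to0\qquad\text{as }\eta\to0.
\]
\end{lem}

\begin{proof}
Let $k=k(\eta)=\lceil 1/(\eta|g'(0)|)\rceil$, so that $k\eta\to-1/g'(0)$ as $\eta\to0$. By continuity of $g'$,
\[
\rho(\eta):=\max_{0\leq\xi\leq\eta}\bigl(|1+k\eta g'(\xi)|+\eta|g'(\xi)|\bigr)\to0 .
\]
Suppose $t,t'$ lie in the same dyadic interval of length $2^{-k}$. The mean value theorem, applied to $g$, gives $\xi\in[0,\eta]$ such that
\begin{align*}
h_\eta(t)-h_\eta(t')
&=(t-t')+\eta g'(\xi)\bigl(\psi(t)-\psi(t')\bigr)\\
&=\bigl(1+k\eta g'(\xi)\bigr)(t-t')+\eta g'(\xi)\bigl(\psi(t)-\psi(t')-k(t-t')\bigr).
\end{align*}
By \eqref{eq:slope}, this is at most $\rho(\eta)2^{-k}$ in absolute value. Since $[-R,R)$ is a union of $2R\cdot2^k$ such dyadic intervals, its image is contained in finitely many closed intervals of total length at most $2R\rho(\eta)$.
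\end{proof}

\section{Key lemma for efficient coverings}\label{sec:key}

We now cover a rectangle by curves that occupy little area in a given vertical strip.

\begin{lem}[Key lemma]\label{lem:key}
Let $Q$ be a rectangle, let $A$ be a compact interval with $Q\cap(A\times\R)=\varnothing$, and let $J$ be a nonempty open interval. For every $\e>0$ there is an open set $G\subset\R^2$ such that
\begin{enumerate}[label=(\alph*)]
\item for every $p\in Q$ there is $u\in J$ with $\Gamma_A(p,u)\subset G$,
\item $|G|<\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a vertical line $\{c\}\times\R$ strictly separating $Q$ from $A\times\R$. Put $\sigma=1$ if $Q$ lies to the left of this line, and $\sigma=-1$ otherwise. Fix $u_0\in J$, and for $\alpha\in\R$ and $s\in[0,1]$ let
\[
g_\alpha(s)=f(\alpha-u_0-\sigma s)-f(c-u_0-\sigma s).
\]
Because $f'$ is strictly increasing, the derivative
\[
g_\alpha'(s)=\sigma\bigl(f'(c-u_0-\sigma s)-f'(\alpha-u_0-\sigma s)\bigr)
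\]
has the same sign as $\sigma(c-\alpha)$. In particular,
\begin{equation}\label{eq:signs}
g_{p_1}'>0\quad\text{for }p\in Q,
\qquad\qquad
g_\alpha'<0\quad\text{for }\alpha\in A.
\end{equation}

For $0<\eta\leq1$ and $t\in\R$, set $u_\eta(t)=u_0+\sigma\eta\psi(t)$. The height over $\alpha$ of the curve $\Gamma_\R((c,t),u_\eta(t))$ is
\[
h_{\alpha,\eta}(t)=t+g_\alpha(\eta\psi(t)).
\]
Fix an integer $R>\max\{|p_2-g_{p_1}(s)|:p\in Q,\ s\in[0,1]\}$, and define
\[
S_\eta=\overline{\bigcup_{t\in[-R,R)}\Gamma_A\bigl((c,t),u_\eta(t)\bigr)}.
\]
These sets are compact, and they lie in a bounded subset of $A\times\R$ that does not depend on $\eta$.

\emph{Covering.} Let $p\in Q$. By \eqref{eq:signs} and Lemma \ref{lem:cover}, there is $t\in\R$ with $h_{p_1,\eta}(t)=p_2$, and the choice of $R$ forces $|t|<R$. Thus $p\in\Gamma_\R((c,t),u_\eta(t))$, and \eqref{eq:same} gives
\begin{equation}\label{eq:covered}
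\Gamma_A(p,u_\eta(t))\subset S_\eta .
\end{equation}

\emph{Small area.} The arcs defining $S_\eta$ are graphs over $A$ with a common Lipschitz constant, since $f'$ is bounded on bounded sets. So if $\alpha_n\in A$ and $(\alpha_n,h_{\alpha_n,\eta}(t_n))\to(\alpha,y)$, then also $h_{\alpha,\eta}(t_n)\to y$. It follows that the slice of $S_\eta$ over $\alpha\in A$ is $\overline{h_{\alpha,\eta}([-R,R))}$. By \eqref{eq:signs} and Lemma \ref{lem:small}, the measure of each such slice tends to $0$ as $\eta\to0$. Fubini's theorem and bounded convergence now give $|S_\eta|\to0$.

Take $\eta$ so small that $|S_\eta|<\e$ and $[u_0-\eta,u_0+\eta]\subset J$, and choose an open set $G\supset S_\eta$ with $|G|<\e$. Then (b) holds, and (a) follows from \eqref{eq:covered}.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Call an interval \emph{rational} if its endpoints are distinct rational numbers, and a rectangle \emph{rational} if both of its factors are.

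\begin{proof}[Proof of Theorem \ref{thm:nikodym}]
Enumerate as $(Q_n,A_n,J_n)$, $n\geq1$, all triples that satisfy the hypotheses of Lemma \ref{lem:key} and whose three entries are rational. For $m\geq1$, let $G_{m,n}$ be the open set that the lemma gives for the $n$th triple with $\e=2^{-m-n}$. Put
\[
G_m=\bigcup_{n\geq1}G_{m,n},\qquad N=\bigcap_{m\geq1}G_m .
\]
Then $|G_m|\leq2^{-m}$, so $N$ is a $G_\delta$ set of measure zero.

Fix $p\in\R^2$. For each $m\geq1$ and each compact rational interval $A$ with $p_1\notin A$, let
\[
U_{m,A}=\{u\in\R:\Gamma_A(p,u)\subset G_m\}.
\]
This set is open, because $G_m$ is open, $A$ is compact, and $f$ is continuous. It is also dense. Indeed, $p$ lies in a rational rectangle $Q$ disjoint from $A\times\R$. For every open rational interval $J$, the triple $(Q,A,J)$ is on our list, so $U_{m,A}$ meets $J$ by Lemma \ref{lem:key}(a).

By the Baire category theorem, some $u\in(p_1-1,p_1)$ belongs to all of the countably many sets $U_{m,A}$. The intervals $A$ cover $\R\setminus\{p_1\}$, so
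\[
\Gamma_\R(p,u)\subset N\cup\{p\}.
\]
Let $x=(u,\,p_2-f(p_1-u))$. Then $x+\Gamma=\Gamma_{[u,u+1]}(p,u)$ is contained in $N\cup\{p\}$, and it contains $p$ because $u<p_1<u+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be as in Theorem \ref{thm:nikodym}, and set
\[
E=\{x\in\R^2:x+\Gamma\subset W\cup N\}.
\]
If $p\in W$, there is $x$ with $p\in x+\Gamma\subset N\cup\{p\}$, and this $x$ belongs to $E$. This proves (a). Since $(E+\Gamma)\setminus W\subset N$, (b) holds as well.
\end{proof}

\begin{rmk}
The proof did not use the measurability of $W$. When $W$ is measurable, $E$ can be taken to be Borel. Choose a $G_\delta$ set $H\supset W\cup N$ with $|H\setminus W|=0$, and use $E=\{x:x+\Gamma\subset H\}$ instead. This is a $G_\delta$ set because $\Gamma$ is compact.
\end{rmk}

\begin{rmk}
The same argument proves Davies' theorem. Let $\Gamma_A(p,u)$ instead denote the part over $A$ of the line through $p$ with slope $-u$. In Lemma \ref{lem:key} we then have $g_\alpha(s)=(c-\alpha)(u_0+\sigma s)$, which satisfies \eqref{eq:signs}. The proof goes on to give a null set that contains a punctured line through every point of the plane.
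\end{rmk}

\end{document}
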